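\documentclass[12pt,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\eval}{eval}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\uEnd}{\underline{End}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\DPic}{DPic}
\newcommand{\Hmo}{\mathrm{Hmo}}
\newcommand{\dgcat}{\mathrm{DGcat}}
\newcommand{\fd}{\mathrm{fd}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\uC}{\underline{\mathcal{C}}}
\newcommand{\uD}{\underline{\mathcal{D}}}

\theoremstyle{plain}
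\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\title{Reflexivity and the Tautological Module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Goodbody's theorem that the reflexive DG-categories of Kuznetsov and Shinder are the reflexive objects of the Morita homotopy category. The proof is a Yoneda argument with the module $(M,a)\mapsto M(a)$. It needs neither a model structure nor To\"en's description of morphisms and internal homs. We also recover the comparison theorems for Hochschild cohomology and derived Picard groups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For a projective scheme or a finite-dimensional algebra, the perfect and the bounded derived category behave like a vector space and its dual. Up to taking opposites, each is obtained from the other by forming the DG-category $\uD_{\fd}(-)$ of cohomologically finite modules. Kuznetsov and Shinder \cite{KS} made this into a definition. In the form given in \cite{Goo}, a DG-category $\cA$ over a field is reflexive if the evaluation functor
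\[
\ev_{\cA}\colon \cA\to\uD_{\fd}\uD_{\fd}(\cA),\qquad a\mapsto (M\mapsto M(a)),
\]
is a Morita equivalence, and semireflexive if $\ev_\cA$ is quasi-fully faithful. Many examples can be found in \cite{KS} and \cite{BGO}.

Goodbody showed that under these conditions $\uD^{\perf}(\cA)$ and $\uD_{\fd}(\cA)$ have two enhanced invariants in common \cite[Theorems 1.1 and 1.2]{Goo}.

\begin{theorem}[Theorem \ref{hh}]\label{introhh}
For semireflexive $\cA$, the DG-algebras $HH(\uD^{\perf}(\cA))$ and $HH(\uD_{\fd}(\cA))$ are quasi-isomorphic.
\end{theorem}

\begin{theorem}[Theorem \ref{dpic}]\label{introdpic}
For reflexive $\cA$, the groups $\DPic(\uD^{\perf}(\cA))$ and $\DPic(\uD_{\fd}(\cA))$ are isomorphic.
\end{theorem}

Both were deduced from the main result of that paper \cite[Theorem 1.3]{Goo}. It concerns the localisation $\Hmo$ of the category of small DG-categories at the Morita equivalences. Our purpose is to give a simpler proof of it.

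\begin{theorem}[Theorem \ref{main}]\label{intromain}
The reflexive DG-categories are exactly the reflexive objects of the closed symmetric monoidal category $\Hmo$.
\end{theorem}

The theorem is plausible because $\uD_{\fd}(\cA)$ is isomorphic to the dual of $\cA$ in $\Hmo$; see \cite[Remark 2.1.5]{BGO}. The difficulty is to identify $\ev_\cA$ with the canonical map to the double dual. The only earlier proof known to us, that of \cite[Sections 3 and 4]{Goo}, does this by comparing two adjunctions. It makes $\uD_{\fd}$ a functor on $\Hmo$, proves that $\ev$ is natural, verifies the triangle identities, and shows that $\uD_{\fd}$ is naturally isomorphic to the duality functor. It relies on the model structure on DG-categories, on To\"en's description of morphisms by bimodules, and on the statement and proof of \cite[Lemma 6.2]{To07}.

We need none of these steps or inputs. A cohomologically finite $\cX\otimes\cA$-module $M$ gives a DG-functor $M^\sharp\colon\cX\to\uD_{\fd}(\cA)$, by resolving each $M(x,-)$. This construction commutes strictly with restriction in $\cX$. Yoneda's argument can therefore be run directly in the localisation, and it shows that the tautological module $E_\cA(M,a)=M(a)$ is the universal pairing with $\cA$. Now $\ev_\cA$ is, by its definition, the result of applying $\sharp$ to $E_\cA$ with the variables exchanged. The canonical map to the double dual is obtained from the universal pairing in the same way, so the two agree.

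The closest precedents for our representability statement, Proposition \ref{universal}, are \cite[Lemma 6.2]{To07} and the construction of internal homs by Canonaco and Stellari \cite{CS}, which also avoids the model structure. We claim novelty only for the short proof by an explicit inverse, and for the use of that inverse to identify $\ev_\cA$. The only outside input is the basic theory of derived categories of DG-modules \cite{Kel94}.

Section \ref{prelims} fixes notation and recalls standard facts. Section \ref{tautsec} defines $E_\cA$, $\sharp$ and $\ev_\cA$, and Section \ref{mainsec} proves Theorem \ref{intromain}. In Section \ref{appsec} we prove Theorems \ref{introhh} and \ref{introdpic}, the first by applying an argument of Keller \cite{Kel03} to $E_\cA$.

\section{Preliminaries}\label{prelims}

\subsection{Monoidal Categories}

Let $(\mathcal M,\otimes,\mathbf 1)$ be a closed symmetric monoidal category with symmetry $\sigma$. The dual $Dx=\hom(x,\mathbf 1)$ of an object $x$ comes with a pairing $e_x\colon Dx\otimes x\to\mathbf 1$ such that
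\begin{equation}\label{dual}
\Hom(y,Dx)\to\Hom(y\otimes x,\mathbf 1),\qquad f\mapsto e_x\circ(f\otimes 1),
\end{equation}
is bijective for all $y$. This property determines $(Dx,e_x)$ up to unique isomorphism. Together with $\sigma$ it gives an adjunction $\Hom(x,Dy)\cong\Hom(y,Dx)$. The unit $\eval_x\colon x\to DDx$ of this adjunction is the unique morphism satisfying
\begin{equation}\label{eval}
e_{Dx}\circ(\eval_x\otimes 1)=e_x\circ\sigma\colon\ x\otimes Dx\to\mathbf 1.
\end{equation}
One calls $x$ a \emph{reflexive object} when $\eval_x$ is invertible. A different choice of duals only composes $\eval_x$ with an isomorphism, so any choice may be used to test this.

\subsection{DG-categories}\label{dgsec}

We work over a field $k$ and use the conventions of \cite{Goo}; see \cite{Kel94,Kel06} for background. The letters $\cA,\cB,\cX,\cY$ denote small DG-categories. DG-natural transformations are closed and of degree zero.

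An $\cA$-module is a DG-functor from $\cA$ to complexes over $k$. The modules form a DG-category $\uC(\cA)$, and the $K$-projective modules form a full DG-subcategory $\uD(\cA)$ which enhances the derived category $\cD(\cA)$. A quasi-isomorphism between $K$-projective modules is a homotopy equivalence. A module $M$ is \emph{cohomologically finite} if every $H^*M(a)$ has finite total dimension. The decorations $\fd$ and $\perf$ indicate the full subcategories of cohomologically finite modules and of perfect modules, the latter being the compact objects of $\cD(\cA)$. Restriction along a DG-functor $F$ is written $F^*$.

For each $\cA$ we fix a \emph{resolution functor}. By this we mean a DG-functor $Q=Q^\cA\colon\uC(\cA)\to\uD(\cA)$ with a DG-natural quasi-isomorphism $\varepsilon\colon QM\to M$. Any choice will do, including the one made in \cite{Goo}.

\begin{remark}\label{bar}
One resolution functor is $R_\cA\otimes_\cA-$, where $R_\cA\to\cA$ is the bar resolution of the diagonal bimodule. Indeed, the filtration of $R_\cA\otimes_\cA M$ by bar length is exhaustive and splits as a filtration of graded modules. Its subquotients are sums of modules $\cA(a,-)\otimes_k V$ with $V$ a complex. These are $K$-projective because $k$ is a field, and hence so is $R_\cA\otimes_\cA M$. For the same reason $R_\cA$ is a $K$-projective bimodule.
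\end{remark}

\subsection{The Category \texorpdfstring{$\Hmo$}{Hmo}}

A DG-functor $F\colon\cX\to\cY$ is a \emph{Morita equivalence} if $F^*\colon\cD(\cY)\to\cD(\cX)$ is an equivalence. The category $\Hmo$ is obtained from the category $\dgcat$ of small DG-categories by formally inverting these. We write $[F]$ for the image of $F$. Every morphism of $\Hmo$ is a composite of morphisms $[F]$ and inverses of such.

Let $P(\cX)$ be the set of isomorphism classes in $\cD_{\fd}(\cX)$, a category which is essentially small \cite[Section 3.1]{KS}. Restriction makes $P$ a contravariant functor on $\dgcat$. The following facts are well known.

\begin{lemma}\label{morita}
Let $F\colon\cX\to\cY$ be a DG-functor.
\begin{enumerate}
\item $F$ is a Morita equivalence if and only if it is quasi-fully faithful and $F^*$ detects acyclic modules.
\item If $F$ is a Morita equivalence, then so is $F\otimes 1_\cA$ for every $\cA$, and $P(F)$ is bijective.
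\item $F$ is a Morita equivalence if and only if $[F]$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The left adjoint of $F^*$ is fully faithful exactly when $F$ is quasi-fully faithful \cite[Lemma 4.2]{Kel94}. A functor with a fully faithful left adjoint is an equivalence exactly when it reflects isomorphisms.

(2) The first condition in (1) passes to $F\otimes1$ by the K\"unneth formula, and the second by considering the modules $M(-,a)$ one at a time. A module $M$ is cohomologically finite if and only if $\bigoplus_n\Hom(C,\Sigma^nM)$ is finite-dimensional for all compact $C$. The equivalence $F^*$ preserves and reflects this property.

(3) The assignment $F\mapsto F^*$ is a contravariant functor from $\dgcat$ to categories and isomorphism classes of functors. It inverts precisely the Morita equivalences, and so it factors through $\Hmo$. Hence it inverts $F$ whenever $[F]$ is invertible. The converse is the definition of $\Hmo$.
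\end{proof}

By (1), quasi-equivalences are Morita equivalences. By (2), both $\otimes$ and $P$ descend to $\Hmo$, and we write $f^*$ for $P(f)$. This gives the usual symmetric monoidal structure on $\Hmo$, with unit $k$. It is closed by work of To\"en \cite{To07}, but reflexivity involves only duals, and we will construct these directly.

\begin{remark}\label{size}
To regard $\uD_{\fd}(\cA)$ as a small DG-category, one replaces it by a \emph{model}, that is, a small full DG-subcategory meeting every homotopy equivalence class. Every set of objects lies in a model, and inclusions of models are quasi-equivalences. We fix a model and call it $\cA^\vee$. A DG-functor $F\colon\cX\to\uD_{\fd}(\cA)$ lands in some model $\cU\supseteq\cA^\vee$, and $[F]\colon\cX\to\cA^\vee$ denotes the class of $\cX\to\cU\hookleftarrow\cA^\vee$. It does not depend on $\cU$. The same convention applies to $\uD^{\perf}(\cA)$.
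\end{remark}

\section{Reflexive DG-categories via the Tautological Module}\label{tautsec}

An $\cX\otimes\cA$-module $M$ is the same thing as a DG-functor $\cX\to\uC(\cA)$, $x\mapsto M(x,-)$. Under this correspondence, morphisms of modules are DG-natural transformations.

\begin{defn}
The \emph{tautological module} $E_\cA$ is the $\cA^\vee\otimes\cA$-module corresponding to the inclusion $\cA^\vee\subseteq\uC(\cA)$. Thus $E_\cA(M,a)=M(a)$, and $E_\cA$ is cohomologically finite. For any cohomologically finite $\cX\otimes\cA$-module $M$, we define the DG-functor
\[
M^\sharp\colon\cX\to\uD_{\fd}(\cA),\qquad x\mapsto Q^\cA\bigl(M(x,-)\bigr).
\]
\end{defn}

The evaluation functor of \cite[Proposition 3.6]{Goo} is the DG-functor $a\mapsto(M\mapsto M(a))$ followed by the resolution functor for $\cA^\vee$-modules. If $\sigma\colon\cA\otimes\cA^\vee\to\cA^\vee\otimes\cA$ is the symmetry, this definition reads
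\begin{equation}\label{ev}
\ev_\cA=(\sigma^*E_\cA)^\sharp\colon\cA\to\cA^{\vee\vee}.
\end{equation}
Here the model $\cA^{\vee\vee}$ is chosen to contain the image.

\begin{defn}[{\cite[Definition 3.11]{KS}, \cite[Definition 3.7]{Goo}}]
We call $\cA$ \emph{reflexive} when $\ev_\cA$ is a Morita equivalence, and \emph{semireflexive} when $\ev_\cA$ is quasi-fully faithful.
\end{defn}

We need one way of proving that two DG-functors agree in $\Hmo$. The next lemma is standard. Its proof uses the usual path object, built from Drinfeld's DG-category of morphisms; see \cite[Section 2.9]{Dr}, \cite[Section 2.2]{CS} and \cite[Lemma 2.10]{COS}.

\begin{lemma}\label{homotopy}
Let $\alpha\colon F\to G$ be a DG-natural transformation between DG-functors $\cX\to\uD_{\fd}(\cA)$. If every $\alpha_x$ is a quasi-isomorphism, then $[F]=[G]$.
\end{lemma}

\begin{proof}
Choose a model $\cU\supseteq\cA^\vee$ containing both images. Let $\cW$ be the DG-category whose objects are the quasi-isomorphisms $f\colon M\to N$ in $\cU$, and in which
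\[
\cW(f,f')\subseteq\uHom_\cA(\cone f,\cone f')
\]
is the subcomplex of maps sending $N$ into $N'$. Such a map induces maps $\Sigma M\to\Sigma M'$ and $N\to N'$. So there are DG-functors $s,t\colon\cW\to\cU$ with $s(f)=M$ and $t(f)=N$. Taking the cone of $\alpha$ gives a DG-functor $H\colon\cX\to\cW$, $x\mapsto\alpha_x$, with $sH=F$ and $tH=G$. In the same way $M\mapsto 1_M$ gives $I\colon\cU\to\cW$ with $sI=tI=1$.

The DG-functor $t$ is surjective on objects and on morphism complexes. Its kernel on $\cW(f,f')$ is $\uHom_\cA(\Sigma M,\cone f')$, which is acyclic because $M$ is $K$-projective. So $t$ is a quasi-equivalence and $[I]=[t]^{-1}$. It follows that $[s]=[t]$, and then $[F]=[s][H]=[t][H]=[G]$.
\end{proof}

\section{The Tautological Module as a Universal Pairing}\label{mainsec}

We now show that $(\cA^\vee,E_\cA)$ represents the functor $P(-\otimes\cA)$ on $\Hmo$, and deduce Theorem \ref{intromain}.

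\begin{prop}\label{universal}
For all $\cA$ and $\cX$, the maps
\begin{align*}
\Phi&\colon\Hom_{\Hmo}(\cX,\cA^\vee)\to P(\cX\otimes\cA), & f&\mapsto(f\otimes1)^*E_\cA,\\
\Psi&\colon P(\cX\otimes\cA)\to\Hom_{\Hmo}(\cX,\cA^\vee), & M&\mapsto[M^\sharp],
\end{align*}
are mutually inverse bijections.
\end{prop}

\begin{proof}
A quasi-isomorphism $M\to N$ induces a DG-natural transformation $M^\sharp\to N^\sharp$ whose components are quasi-isomorphisms. Modules which are isomorphic in $\cD_{\fd}(\cX\otimes\cA)$ are linked by quasi-isomorphisms, so $\Psi$ is well defined by Lemma \ref{homotopy}.

The class $\Phi\Psi(M)$ is represented by the module $(x,a)\mapsto Q(M(x,-))(a)$. (It may be computed in any model containing $\cA^\vee$ and the image of $M^\sharp$, since the tautological module of that model restricts to $E_\cA$.) As $\varepsilon$ is DG-natural, it gives a quasi-isomorphism from this module to $M$. Hence $\Phi\Psi=1$.

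For a DG-functor $F\colon\cY\to\cX$ there is an equality $((F\otimes1)^*M)^\sharp=M^\sharp F$ of DG-functors. Therefore the identity
\begin{equation}\label{natural}
\Psi\bigl((f\otimes1)^*M\bigr)=\Psi(M)\circ f\quad\text{for all }M
\end{equation}
holds when $f=[F]$. The morphisms $f$ satisfying \eqref{natural} are closed under composition and inversion, so \eqref{natural} holds for every morphism of $\Hmo$. Next, $E_\cA^\sharp$ is the restriction of $Q$ to $\cA^\vee$, so Lemma \ref{homotopy} applied to $\varepsilon$ gives $\Psi(E_\cA)=1_{\cA^\vee}$. Putting $M=E_\cA$ in \eqref{natural} yields $\Psi\Phi(f)=f$.
\end{proof}

\begin{theorem}\label{main}
For every small DG-category $\cA$, the module $E_\cA$ exhibits $\cA^\vee$ as the dual of $\cA$ in $\Hmo$, and with these duals $[\ev_\cA]=\eval_\cA$. In particular, $\cA$ is a reflexive DG-category if and only if it is a reflexive object of $\Hmo$.
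\end{theorem}

\begin{proof}
Every object of $\uD_{\fd}(k)$ is homotopy equivalent to a finite sum of shifts of $k$, so $k\cong k^\vee$ in $\Hmo$ by Lemma \ref{morita}(1). Proposition \ref{universal} for $\cA=k$ therefore gives an isomorphism
\[
\theta\colon P\xrightarrow{\ \sim\ }\Hom_{\Hmo}(-,k)
\]
of functors on $\Hmo$. For any $\cA$, put $e_\cA=\theta(E_\cA)\colon\cA^\vee\otimes\cA\to k$. By naturality of $\theta$, the map \eqref{dual} associated with $e_\cA$ is $\theta\Phi$. This is bijective, so $(\cA^\vee,e_\cA)$ is the dual of $\cA$.

Now apply Proposition \ref{universal} with $(\cA,\cA^\vee)$ in place of $(\cX,\cA)$. By \eqref{ev} we have $[\ev_\cA]=\Psi(\sigma^*E_\cA)$, and so
\[
([\ev_\cA]\otimes1)^*E_{\cA^\vee}=\Phi\Psi(\sigma^*E_\cA)=\sigma^*E_\cA .
\]
Applying $\theta$ gives $e_{\cA^\vee}\circ([\ev_\cA]\otimes1)=e_\cA\circ\sigma$. This is the equation \eqref{eval} which characterises $\eval_\cA$. The last assertion follows from Lemma \ref{morita}(3).
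\end{proof}

\begin{remark}
The intermediate results of \cite{Goo} are now consequences. For a DG-functor $F\colon\cA\to\cB$, the dual of $[F]$ is $\Psi((1\otimes F)^*E_\cB)$. This is the class of $M\mapsto Q^\cA(F^*M)$, which is how $\uD_{\fd}(F)$ is defined in \cite[Definition 3.3]{Goo}. So $\uD_{\fd}$ is the duality functor of $\Hmo$, and $\ev$ is natural and satisfies the triangle identities because $\eval$ does.
\end{remark}

\section{Consequences for Hochschild Cohomology and Derived Picard Groups}\label{appsec}

\subsection{Hochschild Cohomology}

We compute $HH(\cA)=\mathbb{R}\!\Hom_{\cA^e}(\cA,\cA)$ as the DG-algebra $\uEnd_{\cA^e}(R_\cA)$, and we use the resolution functors of Remark \ref{bar}. This choice does not affect semireflexivity, since two resolution functors are linked by DG-natural transformations $Q\leftarrow QQ'\to Q'$ whose components are homotopy equivalences.

The next lemma is due to Keller \cite{Kel03}, who also treats the $B_\infty$-structures; see also \cite[Section 4]{LVdB}. We include the short proof for DG-algebras.

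\begin{lemma}\label{balanced}
Let $E$ be a $\cB\otimes\cA$-module such that the DG-functors
\[
\cA\to\uD(\cB),\ a\mapsto Q^\cB E(-,a),\qquad\text{and}\qquad\cB\to\uD(\cA),\ b\mapsto Q^\cA E(b,-),
\]
are quasi-fully faithful. Then the DG-algebras $HH(\cA)$ and $HH(\cB)$ are quasi-isomorphic.
\end{lemma}

\begin{proof}
Put $N=R_\cB\otimes_\cB E$ and $L=R_\cA\otimes_\cA N\cong R_\cB\otimes_\cB(R_\cA\otimes_\cA E)$. Filtering by total bar length as in Remark \ref{bar} shows that $L$ is $K$-projective over $\cB\otimes\cA$. Acting on the factors $R_\cA$ and $R_\cB$ gives morphisms of DG-algebras
\[
HH(\cA)\xrightarrow{\ \lambda\ }\uEnd_{\cB\otimes\cA}(L)\longleftarrow HH(\cB).
\]
By symmetry it suffices to prove that $\lambda$ is a quasi-isomorphism. Follow $\lambda$ by the quasi-isomorphism
\[
\uEnd_{\cB\otimes\cA}(L)\xrightarrow{\ \varepsilon\circ-\ }\uHom_{\cB\otimes\cA}(R_\cA\otimes_\cA N,N)\cong\uHom_{\cA^e}\bigl(R_\cA,\uHom_\cB(N,N)\bigr).
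\]
The composite is $\uHom_{\cA^e}(R_\cA,-)$ applied to $R_\cA\to\cA\to\uHom_\cB(N,N)$, where the second arrow is the action of $\cA$ on $N$. That arrow is a quasi-isomorphism by the first hypothesis. Since $R_\cA$ is $K$-projective, the composite is a quasi-isomorphism, and hence so is $\lambda$.
\end{proof}

\begin{theorem}\label{hh}
For semireflexive $\cA$, the DG-algebras $HH(\uD^{\perf}(\cA))$, $HH(\cA)$ and $HH(\uD_{\fd}(\cA))$ are quasi-isomorphic.
\end{theorem}

\begin{proof}
For a small full DG-subcategory $\cB\subseteq\uD(\cA)$, consider the $\cB\otimes\cA$-module $E(M,a)=M(a)$. The second DG-functor in Lemma \ref{balanced} is the restriction of $Q^\cA$ to $\cB$. It is quasi-fully faithful, because $\varepsilon$ relates it to the inclusion by homotopy equivalences.

If $\cB=\cA^\vee$, the first DG-functor is $\ev_\cA$, which is quasi-fully faithful by assumption. If $\cB$ is a model of $\uD^{\perf}(\cA)$ containing the representable modules, then $E(-,a)\cong\cB(\cA(a,-),-)$ naturally in $a$. These modules are $K$-projective, and the first DG-functor is quasi-fully faithful by the Yoneda lemma. So Lemma \ref{balanced} applies in both cases.
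\end{proof}

\subsection{Derived Picard Groups}

We write $\DPic(\cA)$ for the automorphism group of $\cA$ in $\Hmo$. As in \cite{Goo}, Theorem \ref{introdpic} is a formal consequence of Theorem \ref{main}.

\begin{theorem}\label{dpic}
For reflexive $\cA$, the groups $\DPic(\uD^{\perf}(\cA))$, $\DPic(\cA)$ and $\DPic(\uD_{\fd}(\cA))$ are isomorphic.
\end{theorem}

\begin{proof}
The action of the duality functor on endomorphisms of $\cA$ is the composite
\[
\Hom_{\Hmo}(\cA,\cA)\xrightarrow{\ \eval_\cA\circ-\ }\Hom_{\Hmo}(\cA,\cA^{\vee\vee})\cong\Hom_{\Hmo}(\cA^\vee,\cA^\vee).
\]
By Theorem \ref{main} it is bijective, and so it is an anti-isomorphism of monoids. Hence $f\mapsto D(f^{-1})$ is an isomorphism $\DPic(\cA)\cong\DPic(\cA^\vee)$. Finally, the Yoneda embedding $\cA^{\op}\to\uD^{\perf}(\cA)$ is a Morita equivalence, and passing to opposites is an automorphism of $\Hmo$. Therefore $\DPic(\uD^{\perf}(\cA))\cong\DPic(\cA^{\op})\cong\DPic(\cA)$.
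\end{proof}

\end{document}
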